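\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\title{Freeness and graded rank of the Hochschild homology\\ of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\kraj{\hfill\rule{6pt}{6pt}\medskip}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mol}{Mol}
\DeclareMathOperator{\coker}{coker}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}

\begin{document}
\maketitle
\begin{abstract}
We determine when the Hochschild homology of all Soergel bimodules is free over the polynomial ring. Over the real numbers this happens exactly when each component of the Coxeter group is finite or infinite dihedral. For a Kac--Moody root datum over $\Z_p$ it happens exactly when the Weyl group is finite and $p$ is not a torsion prime. For every finite Coxeter group the graded rank is given by Gomi's trace, the new cases being $\mathrm H_3$ and $\mathrm H_4$. The results for finite groups extend to singular Soergel bimodules and to all Ext groups between them.
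\end{abstract}

\section{Introduction}

Soergel bimodules \cite{So} categorify the Hecke algebra of a Coxeter group $W$. For symmetric groups, their Hochschild homology is the building block of triply graded link homology \cite{Kh}. With the colored theory in mind, Sto\v si\'c \cite{St} computed the Hochschild homology of the bimodule $R_{k,l}\otimes_{k+l}R_{k,l}$, and determined the bimodule map of lowest degree from $R_{k,l}$ to it.

There are two basic questions about a general Soergel bimodule: whether its Hochschild homology is free over the polynomial ring, and what its graded dimension is. Rasmussen \cite{Ra} proved freeness in type A. For all finite Weyl groups, in characteristic zero, Webster and Williamson \cite{WW} used character sheaves to prove freeness and to identify the graded dimension with the Markov trace of Gomi \cite{Go}. Li \cite{Li} proved freeness for finite and infinite dihedral groups, and the trace formula for the finite ones, again in characteristic zero. Lasy \cite{La} and Rouquier \cite{Ro2} showed that the graded dimension is a Markov trace in the remaining finite types as well, but this property does not in general determine a trace. For infinite groups, Patimo \cite{Pa} found indecomposable Soergel bimodules whose Soergel modules decompose, in type $\widetilde{\mathrm A}_2$ and for the universal group of rank three.

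In this paper we settle the first question for all Coxeter groups over $\R$, and for Kac--Moody root data over $\Z_p$ (Theorem \ref{free}). Over $\R$, freeness holds for all Soergel bimodules if and only if $W$ is a product of finite and infinite dihedral groups. Over $\Z_p$, it holds if and only if $W$ is finite and $p$ is not a torsion prime. Thus the theorem of Webster and Williamson is true over the integers once the torsion primes are inverted, and each of them has to be inverted.

We then answer the second question for all finite $W$. We express the Hochschild homology through a graded representation of $W$, whose character is governed by a constant symmetric matrix (Theorem \ref{matrix}). For $\mathrm H_3$ and $\mathrm H_4$, where there are no character sheaves, we show that this matrix is the principal series part of the exotic Fourier transform of Lusztig and Malle \cite{Lu}. Hence the graded dimension is Gomi's trace for every finite Coxeter group (Theorem \ref{gomi}). No computer calculation is needed for the comparison.

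Our method is to exhibit the Hochschild homology of $B$ as a direct summand of the Hochschild homology of the whole Soergel category, with coefficients in the functor $B\otimes-$. This imitates the role of the Grothendieck--Springer sheaf in \cite{WW}. For the identity functor the latter homology was computed by Gorsky, Hogancamp and Wedrich \cite{GHW}. For Weyl groups, a geometric counterpart of Theorem \ref{matrix} is due to Trinh \cite{Tr}. The symmetry comes from a graded version of Polishchuk's Lefschetz reciprocity \cite{Po}, which we prove below. Ben-Zvi and Nadler \cite{BN} suggested that identities of this kind should explain Lusztig's Fourier transform. Traces twisted by the grading are used for Weyl groups by Eteve \cite{Et} and Reeves \cite{Re}.

Section \ref{2} contains the notation and the facts that we quote about Soergel bimodules. In section \ref{3} we set up the passage from a bimodule to a category. Section \ref{4} deals with freeness, and section \ref{5} with the graded rank.

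\section{Soergel bimodules and Rouquier complexes}\label{2}

Let $(W,S)$ be a Coxeter system with $S$ finite. We fix a free $\Bbbk$-module $V$ of rank $n$, with linearly independent roots $\alpha_s\in V$ and linearly independent coroots $\alpha_s^\vee\in V^*$, in one of two ways.
\begin{itemize}
\item[(A)] $\Bbbk=\R$, $\langle\alpha_s,\alpha_r^\vee\rangle=-2\cos(\pi/m_{sr})$, and $n$ is as small as possible. Then $V$ is the direct sum of the corresponding spaces for the irreducible components of $W$.
\item[(B)] $\Bbbk=\Z_p$, $W$ is the Weyl group of a Kac--Moody root datum, and $V$ is its weight lattice tensored with $\Z_p$. As usual we assume that $\alpha_s$ and $\alpha_s^\vee$ are nonzero modulo $p$. This is automatic for odd $p$.
\end{itemize}
Let $R=\mathrm{Sym}(V)$, with $V$ in $q$-degree $2$, and let $Q$ be its field of fractions. For $J\subset S$ we denote by $R^J$ the invariants of $W_J$, and by $W^J$ the set of shortest representatives of the cosets $xW_J$. We put $\partial_sf=(f-sf)/\alpha_s$ and $B_s=R\otimes_{R^s}R$.

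\medskip
\textbf{Notational convention: Tensor products over $R$ are written by juxtaposition, $\{i\}$ raises the $q$-degree by $i$, and $\Hom$ includes the maps of all $q$-degrees. We omit grading shifts where they play no role.}
\medskip

A Bott--Samelson bimodule is a product $B_{s_1}\cdots B_{s_m}$, and we call the $s_i$ its letters. Soergel bimodules are the summands of finite sums of shifts of these. We recall the following from \cite{So,EW,Ab}. Bott--Samelson bimodules are free over $R$ on each side, and self-dual up to shift. The bimodule $Q\otimes_RB$ is a direct sum of bimodules $Q_w$, that is, of copies of $Q$ with the right action twisted by some $w\in W$. The category $\cC$ of Soergel bimodules is rigid, and the duality $B\mapsto B^\vee$ reverses products and sends $B_s$ to $B_s\{-2\}$. The split Grothendieck ring of $\cC$ is the Hecke algebra $\cH$ over $\Z[q^{\pm1}]$, with
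$$(T_s+1)(T_s-q^2)=0,\qquad [B_s]=1+T_s,\qquad [B\{1\}]=q[B].$$
Let $\tau(h)$ be the coefficient of $T_1$ in $h\in\cH$. By Soergel's Hom formula, $\Hom(B,R)$ is free and its dual has graded rank $\tau[B]$. Since $\Hom(B,R)$ is the dual of $\HH_0(R,B)$, we get:
\begin{equation}\label{hh0}
\text{if $\HH_0(R,B)$ is free, then its graded rank is $\tau[B]$.}
\end{equation}

We call $J\subset S$ \emph{Frobenius} if $W_J$ is finite and $\partial_{w_J}f=1$ for some $f\in R$, where $w_J$ is the longest element. Subsets of Frobenius sets are Frobenius. In case (A) the condition just says that $W_J$ is finite. In case (B) with $W$ finite, $p$ is called a \emph{torsion prime} if $S$ is not Frobenius. By Demazure \cite{De}, $p$ is not a torsion prime exactly when the simple coroots are linearly independent modulo $p$ and each component satisfies
\begin{equation}\label{tors}
p>2\ \text{ for }\mathrm B_{m\ge3},\mathrm D_{m\ge4},\mathrm G_2;\qquad p>3\ \text{ for }\mathrm F_4,\mathrm E_6,\mathrm E_7;\qquad p>5\ \text{ for }\mathrm E_8.
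\end{equation}

If $J$ is Frobenius, then $R^J$ is a polynomial ring, $R$ is free over it of rank $|W_J|$, and the pairing $\partial_{w_J}(fg)$ is perfect \cite{De}. It follows that $B_J=R\otimes_{R^J}R$ is a summand of $B_{s_1}\cdots B_{s_m}$, for a reduced word $w_J=s_1\cdots s_m$. Indeed, the composite
$$B_J\to B_{s_1}\cdots B_{s_m}\to\End_{R^J}(R)$$
of $f\otimes g\mapsto f\otimes1\otimes\cdots\otimes g$ and $f_0\otimes\cdots\otimes f_m\mapsto f_0\partial_{s_1}f_1\cdots\partial_{s_m}f_m$ is an isomorphism. One has $[B_J]=\sum_{w\in W_J}T_w$.

Finally, let $\Delta_s=(B_s\to R)$ and $\nabla_s=(R\to B_s\{-2\})$ be the Rouquier complexes, with $B_s$ in cohomological degree $0$. We write $\Hom^*$ for morphisms of all cohomological degrees in the bounded homotopy category, and $\langle\cdots\rangle$ for the thick subcategory generated by some objects and their grading shifts. We shall use the following facts. See \cite{Ro1,LW} for case (A), and \cite[Section 6]{ARV} together with the equivalence of \cite{Ab} for both cases.
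\begin{itemize}
\item[(R1)] The complexes $\Delta_s$ and $\nabla_s$ are mutually inverse. Their products $\Delta_w$ and $\nabla_w$ along a reduced word do not depend on the word, up to homotopy equivalence. On each of them, right multiplication by $f$ is homotopic to left multiplication by $w(f)$.
\item[(R2)] $\Hom^*(\Delta_x,\nabla_y)=0$ for $x\ne y$.
\item[(R3)] There is a morphism $\Delta_w\to\nabla_w$ with cone in $\langle\Delta_x:x<w\rangle$. Bott--Samelson bimodules with letters in $J$ lie in $\langle\Delta_x:x\in W_J\rangle$.
\end{itemize}
These facts, and the lemmas below, remain valid when $S$ is replaced by a subset and $V$ is kept.

\section{Hochschild homology of a bimodule as a summand of the Hochschild homology of a category}\label{3}

Let $x_1,\ldots,x_n$ be a basis of $V$. For a graded bimodule $L$, the groups $\HH_i(R,L)$ are the homology of the Koszul complex of the operators $x_j\otimes1-1\otimes x_j$ on $L$. We give the Koszul generators $q$-degree $2$. Let us call $L$ \emph{good} if all $\HH_i(R,L)$ are free $R$-modules.

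\begin{lemma}\label{ext}
Let $W_J$ be finite, and suppose that the left and right actions of $R^J$ on $L$ agree. If $L$ has a finite filtration with good subquotients, then $L$ is good.
\end{lemma}

\textbf{Proof:} When the nonzero elements of $R^J$ are inverted, $L$ becomes a module over $Q\otimes_{Q^{W_J}}Q$. This is a product of fields, so the filtration splits. Hence the connecting maps in the long exact sequences have torsion images. By induction their targets are free, so they vanish. \kraj

Let $J$ be Frobenius. Denote by $\cC_J$ the category of summands of Soergel bimodules restricted to $(R,R^J)$-bimodules, and by $\Hom_J$ its morphisms. For $X,Y\in\cC$ we have $\Hom_J(X,Y)=\Hom(XB_J,Y)$. For $x\in W^J$ and a bounded complex $Z$ over $\cC$, put
$$L_x(Z)=\Hom_J^*(\Delta_x,Z).$$
The right multiplications on $\Delta_x$ and on $Z$ make this an $R$-bimodule, on which the two actions of $R^J$ agree. For $r\in J$ we have $L_x(ZB_r)=L_x(Z)B_r$, because $R$ is free over $R^r\supset R^J$. (Parabolic filtrations of Soergel bimodules are also the subject of \cite{XZ}.)

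\begin{lemma}\label{mackey}
Let $x,y\in W^J$.
\begin{itemize}
\item[(i)] If $x\ne y$ then $L_x(\nabla_y)=0$, and if $y\not\le x$ then $\Hom_J^*(\nabla_x,\nabla_y)=0$. For $x=y$ both are equal to $R$.
\item[(ii)] If $B$ is a Bott--Samelson bimodule, then $L_x(B\nabla_y)$ lies in cohomological degree $0$, and has a finite filtration by Bott--Samelson bimodules with letters in $J$.
\end{itemize}
\end{lemma}

\textbf{Proof:} (i) By (R1) and (R3), $\Delta_zB_J\in\langle\Delta_w:w\in zW_J\rangle$ for every $z\in W$. So (R2) gives $\Hom_J^*(\Delta_z,\nabla_y)=0$ unless $z\in yW_J$, in which case $y\le z$. Together with (R3), this gives both vanishing statements and an isomorphism $L_x(\nabla_x)\simeq\Hom_J^*(\nabla_x,\nabla_x)$. As $\nabla_x$ is invertible, the latter is $\Hom_J(R,R)=R$.

(ii) We claim that $B\nabla_y$ is an iterated extension, without cohomological shifts, of complexes $\nabla_zB'$, where $z\in W^J$ and $B'$ has letters in $J$. By (i), this implies the statement. It is enough to take $B=B_s$. If $sy\in W^J$, we use the triangle $R\to B_s\to\nabla_s$ when $sy>y$, and $\Delta_s\to B_s\to R$ when $sy<y$. They show that $B_s\nabla_y$ is an extension of $\nabla_y$ and $\nabla_{sy}$.

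Otherwise $sy=yr>y$ with $r\in J$, by Deodhar's lemma. The autoequivalence $Z\mapsto\nabla_y^{-1}Z\nabla_y$ then fixes $R$ and takes $\nabla_s$ to $\nabla_r$. Now $B_s[1]$ is the cone of a generator of the lowest degree part of $\Hom^1(\nabla_s,R)=R/(\alpha_s)$, and likewise for $r$. Such a generator is unique up to a unit. Hence $B_s\nabla_y\simeq\nabla_yB_r$. \kraj

For the rest of this section we assume that $S$ is Frobenius. A $\cC_J$-bimodule is a graded $\Bbbk$-bilinear functor of $(X,Y)$, contravariant in $X$ and covariant in $Y$. The \emph{diagonal} is $\Hom_J(X,Y)$. The \emph{free} bimodules are the finite sums of those of the form $\Hom_J(Y_0,Y)\otimes_\Bbbk\Hom_J(X,X_0)$. For $B\in\cC$ we put
$$E_J(B)=\HH_*\bigl(\cC_J,\Hom_J(-,B-)\bigr).$$
This is the Tor of the diagonal against the bimodule $\Hom_J(X,BY)$. Left multiplication on $BY$ makes it an $R$-module.

A functor $\cC_J\to\cC_K$ given by tensoring on the right commutes with $B\otimes_R-$, so it induces an $R$-linear map $E_J(B)\to E_K(B)$. These maps respect composition and direct sums of functors, and are not changed by shifting the grading of a functor. The category $\cC_S$ consists of the free left $R$-modules of finite rank. Therefore, by Morita invariance, $E_S(B)=\HH_*(R,B)$. The functor $-\otimes_{R^S}R^J$ and the restriction functor induce maps
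\begin{equation}\label{transfer}
\HH_*(R,B)\xrightarrow{\ \iota\ }E_J(B)\xrightarrow{\ \rho\ }\HH_*(R,B),\qquad\rho\iota=[W:W_J],
\end{equation}
since $R^J$ is free of rank $[W:W_J]$ over $R^S$.

\begin{lemma}\label{diag}
The diagonal of $\cC_J$ has a filtration with subquotients $D_x$, $x\in W^J$. Each $D_x$ is quasi-isomorphic to a bounded complex of free bimodules. Its Tor against $\Hom_J(-,B-)$ is $\HH_*(R,L_x(B\nabla_x))$, with the action of $R$ twisted by $x$.
\end{lemma}

\textbf{Proof:} We regard $\cC_J$ as $R$-linear through left multiplication. For $X,Y\in\cC_J$, the modules $\Hom^*_J(\Delta_x,Y)$ and $\Hom_J^*(X,\nabla_x)$ are free and lie in cohomological degree $0$. Indeed, for Bott--Samelson bimodules they are $L_x(Y\nabla_1)$ and $L_1(X^\vee\nabla_x)$, so Lemma \ref{mackey} and (R1) apply.

List $W^J$ as $y_1,\ldots,y_N$, refining the Bruhat order. By Lemma \ref{mackey} and its proof, the $\nabla_{y_i}$ generate the homotopy category of $\cC_J$, have endomorphism ring $R$, and admit no maps $\nabla_{y_i}\to\nabla_{y_j}$ for $i<j$. So every $Y$ has a functorial tower $0=Y_0\to\cdots\to Y_N=Y$ whose $i$-th cone lies in $\langle\nabla_{y_i}\rangle$. The latter category is equivalent to that of perfect complexes over $R$, by means of $\Hom_J(\Delta_{y_i},-)$. Hence for $Y\in\cC_J$ the $i$-th cone is $\Hom_J^*(\Delta_{y_i},Y)\otimes_R\nabla_{y_i}$. Applying $\Hom_J^*(X,-)$, we obtain a filtration with subquotients
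$$D_x(X,Y)=\Hom^*_J(\Delta_x,Y)\otimes_R\Hom^*_J(X,\nabla_x).$$

Let $\Hom^\bullet$ denote the complex of morphisms. The two actions of $R$ on $\Hom_J^\bullet(\Delta_x,Y)\otimes_\Bbbk\Hom_J^\bullet(X,\nabla_x)$ give a Koszul complex. It consists of free bimodules and is quasi-isomorphic to $D_x$. By the Yoneda lemma, its tensor product with $\Hom_J(-,B-)$ is the Koszul complex of $\Hom_J^\bullet(\Delta_x,B\nabla_x)$, for the left multiplications on $\Delta_x$ and $\nabla_x$. The last claim now follows from Lemma \ref{mackey}(ii) and (R1). \kraj

\begin{lemma}\label{index}
Let $S$ be Frobenius and let $[W:W_J]$ be invertible in $\Bbbk$. If the Bott--Samelson bimodules with letters in $J$ are good, then all Bott--Samelson bimodules are good.
\end{lemma}

\textbf{Proof:} By Lemmas \ref{ext} and \ref{mackey}, each $L_x(B\nabla_x)$ is good. So the Tor groups in Lemma \ref{diag} are free over $R$. When the nonzero elements of $R^S$ are inverted, the objects of $\cC_J$ become modules over a product of fields. The category thus becomes semisimple, and the filtration of its diagonal splits. As in Lemma \ref{ext}, all connecting maps vanish, and $E_J(B)$ is free. By (\ref{transfer}), $\HH_*(R,B)$ is a graded direct summand of it, and so it is free too. \kraj

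\section{Freeness}\label{4}

\begin{theorem}\label{free}
The following are equivalent.
\begin{itemize}
\item[(a)] $\HH_i(R,B)$ is a free $R$-module for every Soergel bimodule $B$ and every $i$.
\item[(b)] $\HH_0(R,B)$ is a free $R$-module for every Soergel bimodule $B$.
\item[(c)] In case (A), each irreducible component of $W$ is finite or infinite dihedral. In case (B), $W$ is finite and $p$ is not a torsion prime.
\end{itemize}
\end{theorem}

Lemma \ref{index} alone proves (a) when $W$ is finite and $|W|$ is invertible in $\Bbbk$. For the other cases we need a second inductive step. It is modelled on the closing of one strand in type A \cite{Ra}.

\begin{lemma}\label{chain}
Let $J=S\setminus\{s\}$ be Frobenius, and let $\lambda_0\in V$ satisfy $\langle\lambda_0,\alpha_r^\vee\rangle=\delta_{rs}$ for $r\in S$. Suppose that the orbit of $\lambda_0$ can be listed as $\lambda_0,\lambda_1,\ldots$ so that, whenever $r\in S$ moves $\lambda_i$, we have $r\lambda_i=\lambda_{i\pm1}$ and $\partial_r\lambda_i\in\Bbbk^\times$. If the Bott--Samelson bimodules with letters in $J$ are good, then all Bott--Samelson bimodules are good.
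\end{lemma}

\textbf{Proof:} Regard a Bott--Samelson bimodule $B$ as an $R[\xi]$-module, where $R$ acts on the left and $\xi$ is right multiplication by $\lambda_0$. Put $f_i=\prod_{j\le i}(\xi-\lambda_j)$ and $P_i=R[\xi]/(f_i)$, so that $P_{-1}=0$ and $P_0=R$. We claim that $B$ is a direct sum of modules $P_i$. It suffices to decompose $R\otimes_{R^r}P_i$.

If $r$ fixes $f_i$, this module is $P_i\oplus P_i$. Otherwise $r\lambda_i=\lambda_{i+1}$, and $r$ fixes $f_{i-1}$ and $f_{i+1}$. Since $\partial_r\lambda_i$ is a unit, both $\{1,\xi-\lambda_i\}$ and $\{1,\xi-\lambda_{i+1}\}$ are bases of $R[\xi]$ over $R^r[\xi]$. The second one shows that the ideal $(f_i)$ has the basis $f_{i-1}\cdot(\xi-\lambda_i)$, $f_{i+1}\cdot1$. Comparing with the first one, we get $R\otimes_{R^r}P_i\simeq P_{i-1}\oplus P_{i+1}$. This proves the claim.

Let $\theta=\xi-\lambda_0$, acting on $B$. By the claim, $\coker\theta$ is free as a left $R$-module. On $Q_w$ the operator $\theta$ is zero if $w$ lies in the stabilizer $W_J$ of $\lambda_0$, and is invertible otherwise. Since $B$ is torsion free, this gives $\ker\theta=\Hom_J(R,B)=L_1(B)$. By Lemma \ref{mackey}, this bimodule is filtered by Bott--Samelson bimodules with letters in $J$. As $B$ is self-dual and $\coker\theta$ is free, $\coker\theta$ is the dual of $\ker\theta$, and it has such a filtration too. By Lemma \ref{ext}, both are good.

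Complete $\lambda_0$ to a basis of $V$, and let $H'$ be the Koszul homology for the other $n-1$ basis vectors. For $L=\ker\theta$ or $\coker\theta$, the module $H'(L)$ is a summand of $\HH_*(R,L)$, hence is free. We have the exact sequence
$$\cdots\to H'_{i-1}(\ker\theta)\to\HH_i(R,B)\to H'_i(\coker\theta)\to H'_{i-2}(\ker\theta)\to\cdots.$$
The last map vanishes over $Q$, because $Q\otimes_RB$ is the direct sum of the kernel and the image of $\theta$. Its target is free, so it is zero. Thus $B$ is good. \kraj

\textbf{Proof of Theorem \ref{free}:} Clearly (a) implies (b).

\medskip
\textit{(c) implies (a).} It is enough to consider Bott--Samelson bimodules. In case (A), the K\"unneth formula reduces us to irreducible $W$. For finite $W$ we apply Lemma \ref{index} with $J=\emptyset$. For the infinite dihedral group with $S=\{s,r\}$, the finite case applies to $J=\{r\}$. We can then use Lemma \ref{chain}: the orbit is $\lambda_0,s\lambda_0,rs\lambda_0,\ldots$, and the relevant pairings are nonzero real numbers.

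In case (B) we use induction on $|S|$, keeping $V$ fixed. Choose a component. The weight $\lambda_0$ exists for every $s$, since the coroots are independent modulo $p$. In the following types Lemma \ref{chain} applies, because the listed values are units by (\ref{tors}).
$$\begin{array}{l|l|l}
\text{type}&\text{orbit, modulo invariants}&\text{nonzero values of }\partial_r\lambda_i\\\hline
\mathrm A_m&e_1,\ldots,e_{m+1}&\pm1\\
\mathrm C_m,\ m\ge2&e_1,\ldots,e_m,-e_m,\ldots,-e_1&\pm1\\
\mathrm B_m,\ m\ge3&e_1,\ldots,e_m,-e_m,\ldots,-e_1&\pm1,\pm2\\
\mathrm G_2&\text{the six short roots}&\pm1,\pm2
\end{array}$$
In the other types we use Lemma \ref{index}. For $\mathrm D_m,\mathrm E_6,\mathrm E_7,\mathrm E_8$ we remove one vertex so as to leave a connected diagram of type A. The indices are $2^{m-1}$, $2^33^2$, $2^63^2$ and $2^73^35$, respectively. For $\mathrm F_4$ we remove any vertex, and the index divides $2^73^2$. By (\ref{tors}), these numbers are units.

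\medskip
\textit{(b) implies (c).} Let $\F$ be the residue field of $\Bbbk$, let $R_\F=\F\otimes_\Bbbk R$, and put $W(q^2)=\sum_wq^{2\ell(w)}$. Let $I\subset R_\F$ be a proper homogeneous ideal stable under all $\partial_s$. We shall prove that (b) implies
\begin{equation}\label{growth}
W(q^2)\le\qdim R_\F/I\qquad\text{for all real }0<q<1.
\end{equation}
If $\delta\in V$ and $\partial_s\delta=1$, then in $B_s$ we have
$$f\otimes1=1\otimes f+(\delta\otimes1-1\otimes\delta)\,\partial_sf.$$
So $IB_s\subset B_sI$ over $\F$, and $I$ annihilates the left module $\bar B=B\otimes_R\F$ for every $B\in\cC$. The space of generators of $\bar B$ is $\HH_0(R,B)\otimes_R\F$. Hence (\ref{hh0}) gives $\qdim\bar B\le\tau[B]\qdim R_\F/I$. Taking for $B$ the $m$-th power of $\bigoplus_sB_s$, we get
\begin{equation}\label{walk}
1\le\tau(b^m)\qdim R_\F/I,\qquad b=\frac1{|S|}\sum_{s\in S}\frac{1+T_s}{1+q^2}.
\end{equation}
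In the basis $e_w=q^{-2\ell(w)}T_w$, the element $(1+T_s)e_w$ equals $e_w+q^2e_{sw}$ if $sw>w$, and $q^2e_w+e_{sw}$ otherwise. So multiplication by $b$ is a Markov chain on $W$, of the kind studied by Diaconis and Ram \cite{DR}. It is irreducible and aperiodic, and it is reversible for the measure $q^{2\ell(w)}$. By the convergence theorem for countable Markov chains, the return probability $\tau(b^m)$ tends to $1/W(q^2)$, read as $0$ if the series diverges. Thus (\ref{walk}) gives (\ref{growth}).

In case (A) we apply this to each irreducible component, which we again call $W$. Taking $I=0$, we see that $W$ does not have exponential growth. By \cite{dH}, it is finite or affine. Suppose that it is affine, and let $U\subset V^*$ be the span of its coroots. Let $I$ be the preimage in $R$ of the ideal of $\R[U]$ generated by the invariants of positive degree. The $\partial_s$ descend to $\R[U]$, so $I$ is stable. The group acts on the quotient of $U$ by a line through a finite group, so the zero set of $I$ lies in that line. Hence $\qdim R/I$ has at most a simple pole at $q=1$. By Bott's formula, $W(q^2)$ has a pole of order $|S|-1$ there. So $|S|=2$.

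In case (B), the image of $W$ in $GL(V/pV)$ is finite. Let $I$ be generated by the $p$-th powers of its homogeneous invariants of positive degree. For such an invariant, $\partial_s(f^p)=pf^{p-1}\partial_sf=0$. So $I$ is stable and has finite codimension, and (\ref{growth}) shows that $W$ is finite. Now take for $I$ the kernel of the map $R_\F\to\F^{\,|W|}$, $f\mapsto((\partial_wf)(0))_{w\in W}$. It is stable, and it is an ideal by the Leibniz rule. Letting $q\to1$ in (\ref{growth}), we see that the map is surjective. Hence $\partial_{w_S}f$ is a unit for some homogeneous $f\in R$, and $p$ is not a torsion prime. \kraj

\begin{remark}
If $B$ is good, its Koszul complex splits, and its homology commutes with any base change. This lets us drop the assumption $\alpha_s\notin pV$ from Theorem \ref{free}, and so include all simply connected groups at $p=2$. For (a), replace $V$ by $V\oplus\Bbbk^S$ and $\alpha_s$ by $(\alpha_s,e_s)$, and afterwards set the invariants $e_s$ equal to zero. The converse used the assumption only through (\ref{hh0}), which can be checked after inverting $p$. Consequently, for any finite root datum, the Hochschild homology of Bott--Samelson bimodules is free over the polynomial ring with coefficients in $\Z[1/N]$, where $N$ is the product of the torsion primes. The same then holds over every field in which $N\neq0$.
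\end{remark}

\section{The graded rank}\label{5}

Let $W$ be finite, and let us be in case (A). The letters $\phi,\psi$ denote irreducible characters of $W$. The Hecke algebra is split semisimple over $\R(q)$. Its irreducible characters $\phi_q$ take values in $\R[q^{\pm1}]$ on $\cH$ and specialize to the $\phi$ at $q=1$, compatibly with restriction to parabolic subalgebras \cite[Chapter 9]{GP}. We define $f_q$ for any real class function $f$ by linearity.

\begin{theorem}\label{matrix}
There is a real symmetric matrix $(c_{\phi\psi})$, depending only on $W$, with the following property. For every Soergel bimodule $B$ there is a finite-dimensional graded representation $\bar M(B)$ of $W$, with character $\sum_{\phi,\psi}c_{\phi\psi}\,\phi_q[B]\,\psi$, such that
$$\HH_i(R,B)\simeq\bigl(\bar M(B)\otimes R\otimes\Lambda^iV\bigr)^W$$
as graded $R^S$-modules, for all $i$.
\end{theorem}

\textbf{Proof:}

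\textit{The representation.} Let $E=E_\emptyset(B)$, and let $M$ be its part of homological degree $0$. In this proof $R$ acts by \emph{right} multiplication. Then $\cC$, the functor $B\otimes_R-$ and the filtration of Lemma \ref{diag} are all $R$-linear. So the algebra $\Omega=\HH_*(R,R)=R\otimes\Lambda V$ acts on the Tor groups by the shuffle product, and the connecting maps are $\Omega$-linear up to sign.

By Lemma \ref{mackey}, $L_x=L_x(B\nabla_x)$ is a free $R$-module whose two actions agree. Thus $D_x$ contributes $L_x\otimes_R\Omega$. This is generated in homological degree $0$, so the connecting maps vanish. Hence $E=M\otimes_R\Omega$, and $M$ is free of rank $d=\sum_x\mathrm{rank}\,L_x$.

The functors $-\otimes_RC$, $C\in\cC$, define an action of $\cH/(q-1)=\Z W$ on $E$. This action is semilinear over $\Omega$. As $E$ is torsion free, we may check this after inverting the nonzero elements of $R^S$. There $B_s$ becomes $Q\oplus Q_s$, so $s$ acts through the functor $-\otimes Q_s$, which turns right multiplication by $f$ into right multiplication by $s(f)$.

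In (\ref{transfer}) we have $\rho\iota=|W|$, while $\iota\rho$ is the action of $[B_S]$, that is, of $\sum_ww$. So $\HH_*(R,B)\simeq E^W$. Put $\bar M(B)=M/MR_+$. A $W$-stable graded complement to $MR_+$ gives $M\simeq\bar M(B)\otimes R$. This proves the isomorphism in the theorem, and it remains to find the graded multiplicity $m_\psi(B;q)$ of $\psi$ in $\bar M(B)$.

\medskip
\textit{A deformation.} Let $u,v$ be indeterminates. Fix $B,C\in\cC$, and consider the commuting functors $F=B\otimes_R-$ and $G=-\otimes_RC$. For an operator $A$ on a graded space we write $\tr_v(A)=\sum_kv^k\tr(A_k)$, where $A_k$ is its diagonal block in degree $k$. Define
\begin{align*}
M_u(B)&=\bigoplus_X\Hom(X,FX)[u^{\pm1}]\Big/\bigl([ba]=u^{\deg a}[F(a)b]\bigr),\\
N_v(C)&=\bigoplus_X\Hom(GX,X)[v^{\pm1}]\Big/\bigl([ab]=v^{\deg a}[bG(a)]\bigr).
\end{align*}
Here $a:X\to Y$ is homogeneous, and $b:Y\to FX$ in the first line, $b:GY\to X$ in the second. Replacing $X$ by $X\{1\}$ multiplies a class by $u^{-1}$ in the first module and by $v$ in the second. In particular, tensoring on the right makes $M_u(B)$ an $\cH$-module, with $q=u^{-1}$.

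The module $M_u(B)$ is the zeroth Tor of the diagonal against $\Hom(X,FY)$, where now a morphism $a$ of the second argument acts by $u^{\deg a}F(a)$. In the computation of Lemma \ref{diag}, $D_x$ now contributes the Koszul complex of the elements $(1-u^2)x_j$ on $L_x$. Hence, over $\R(u)$, the higher Tor groups vanish and $M_u(B)$ has dimension $d$.

Taking for $a$ right multiplication by an element of $V$, we see that $1-u^2$ kills $M_u(B)R_+$. The quotient by this submodule is finitely generated over $\R[u^{\pm1}]$ and has rank $d$. Its fibre at $u=1$ is $\bar M(B)$, of dimension $d$. So, locally at $u=1$, it is free and equals $M_u(B)$ modulo torsion. It is therefore an $\cH$-module deforming $\bar M(B)$, and over $\R(u)$ we get
\begin{equation}\label{def}
\tr_v\bigl(G\,|\,M_u(B)\bigr)=\sum_\psi m_\psi(B;v)\,\psi_{u^{-1}}[C].
\end{equation}
The duality $X\mapsto X^\vee$ identifies $N_v(C)$ with $M_v(C^\vee)$. It turns the action of $F$ into that of $-\otimes_RB^\vee$.

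\medskip
\textit{Reciprocity.} We shall prove that
\begin{equation}\label{rec}
\tr_v\bigl(G\,|\,M_u(B)\bigr)=\tr_u\bigl(F\,|\,N_v(C)\bigr).
\end{equation}
By Lemma \ref{diag}, there is a quasi-isomorphism to the diagonal from a bounded complex of free bimodules
$$P(X,Y)=\bigoplus_e\Hom(Y_e,Y)\otimes\Hom(X,X_e),$$
with finitely many generators $e$. Lift the map $G:\Hom(X,Y)\to\Hom(GX,GY)$, up to homotopy, to a chain map of bimodules $\gamma:P(X,Y)\to P(GX,GY)$. The $e$-component of $\gamma(e)$ is a finite sum of tensors $h\otimes g$, where $h:Y_e\to GY_e$ and $g:GX_e\to X_e$ have opposite degrees. List these tensors, for all $e$, as $h_j\otimes g_j$. Denote by $X_j,Y_j$ the corresponding objects, and by $\epsilon_j=\pm1$ the parity of the homological degree of the corresponding generator. For $g:GY\to Y$ put
$$\mu_j[g]=\tr_v\bigl(f\mapsto g\,G(f)\,h_j\ \big|\ \Hom(Y_j,Y)\bigr)\in\R((v)).$$
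By the cyclicity of the trace, $\mu_j$ is well defined on $N_v(C)$.

The twisted Tor is computed by the complex $\bigoplus_e\Hom(Y_e,FX_e)$ over $\R(u)$. The maps $\gamma$ and $G$ give an endomorphism of this complex, which induces $G$ on $M_u(B)$. The Hopf trace formula, applied in each $q$-degree, gives
$$\tr_v\bigl(G\,|\,M_u(B)\bigr)=\sum_j\epsilon_j\,u^{\deg g_j}\mu_j[F(g_j)].$$
So (\ref{rec}) will follow once we show that, in $N_v(C)\otimes\R((v))$,
\begin{equation}\label{dual}
[g]=\sum_j\epsilon_j\,\mu_j[g]\,[g_j]\qquad\text{for every homogeneous }g:GY\to Y.
\end{equation}

The complex $P(-,Y)$ is represented by a complex $\tilde Y=\bigoplus_e\Hom(Y_e,Y)\otimes X_e$. Its terms are formal sums of objects $X_e\{k\}$, with finitely many summands below any given $k$. The augmentation $\pi:\tilde Y\to Y$ is a quasi-isomorphism of bounded complexes of projective $\cC$-modules, so it has a homotopy inverse $\sigma$. By the Yoneda lemma, the composite
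$$P(X,Y)\xrightarrow{\ \gamma\ }P(GX,GY)\xrightarrow{\ g\ }P(GX,Y)$$
comes from a chain map $\tilde g:G\tilde Y\to\tilde Y$, and $\pi\tilde g$ is homotopic to $gG(\pi)$.

For a homogeneous map $G\tilde Y\to\tilde Y$, let $\chi$ be the alternating sum of the classes of its diagonal entries. A summand $X_e\{k\}$ contributes $v^k$ times an element of a fixed finite-dimensional real space, so the sum converges $v$-adically. By construction, $\chi(\tilde g)$ is the right hand side of (\ref{dual}). The relation $[ab]=[bG(a)]$, for $\deg a=0$, remains true for these infinite matrices. Indeed, morphism spaces are bounded below, so only pairs of summands with a bounded difference of shifts contribute, and the double sum can be reordered. It follows that $\chi$ vanishes on null-homotopic maps, and that
$$\chi(\tilde g)=\chi(\sigma\pi\tilde g)=[\pi\tilde gG(\sigma)]=[gG(\pi\sigma)]=[g].$$
This proves (\ref{dual}), and with it (\ref{rec}).

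\medskip
\textit{The character.} We have $\phi_{q^{-1}}[B^\vee]=\phi_q[B]$. Indeed, as functions of $[B]$ both sides are irreducible characters of $\cH$, and they agree at $q=1$ since $\phi(w^{-1})=\phi(w)$. Insert (\ref{def}) in both sides of (\ref{rec}), and replace $C$ by $C^\vee$. We obtain
\begin{equation}\label{sym}
\sum_\psi m_\psi(B;v)\,\psi_u[C]=\sum_\phi m_\phi(C;u)\,\phi_v[B].
\end{equation}
Put $u=1$. The classes $[C]$ span $\R W$, so $m_\psi(B;v)=\sum_\phi c_{\phi\psi}\phi_v[B]$ for real constants $c_{\phi\psi}$ independent of $B$. Substituting this back in (\ref{sym}) and using the linear independence of characters, we get $c_{\phi\psi}=c_{\psi\phi}$. \kraj

For a class function $f$ on $W$, define its Molien series by
$$\Mol(f)=\frac1{|W|}\sum_{w\in W}f(w)\,\frac{\det(1+tq^2w)}{\det(1-q^2w)}.$$
Let $\{\phi,\psi\}$ be the entries of the Fourier matrix of $W$ that are indexed by irreducible characters. For non-crystallographic groups this matrix was defined by Lusztig and Malle \cite{Lu}; see also \cite{GM}. Up to a constant factor, Gomi's trace is
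$$\mathrm{Tr}(h)=\sum_{\phi,\psi}\{\phi,\psi\}\,\phi_q(h)\Mol(\psi).$$
We shall use only the following known properties \cite{Lu,GM,Go}.
\begin{itemize}
\item[(F1)] The matrix $\{\phi,\psi\}$ is real and symmetric.
\item[(F2)] It takes fake degrees to generic degrees. Equivalently, $\mathrm{Tr}|_{t=0}=\tau/(1-q^2)^n$.
\item[(F3)] (Markov property) If $h$ lies in the subalgebra generated by the $T_r$ with $r\ne s$, then $\mathrm{Tr}(hT_s)=\frac{tq^2(q^2-1)}{1+tq^2}\,\mathrm{Tr}(h)$.
\end{itemize}

\begin{theorem}\label{gomi}
In types $\mathrm H_3$ and $\mathrm H_4$ we have $c_{\phi\psi}=\{\phi,\psi\}$. For every finite Coxeter group and every Soergel bimodule $B$,
\begin{equation}\label{formula}
\sum_it^i\qdim\HH_i(R,B)=\mathrm{Tr}[B].
\end{equation}
\end{theorem}

\textbf{Proof:} Both sides of (\ref{formula}) are multiplicative over components. The formula is known for Weyl groups \cite{WW} and dihedral groups \cite{Li}. By Theorem \ref{matrix}, its left hand side is $\sum c_{\phi\psi}\phi_q[B]\Mol(\psi)$. So it suffices to prove the first claim. Put
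$$\Gamma=\sum_{\phi,\psi}\bigl(c_{\phi\psi}-\{\phi,\psi\}\bigr)\,\phi\otimes\psi,\qquad K=\Bigl\{f:\sum_w\frac{f(w)}{\det(1-q^2w)}=0\Bigr\},$$
where $f$ runs over real class functions. By Theorem \ref{free}, (\ref{hh0}) and (F2), formula (\ref{formula}) holds at $t=0$. Since the $\phi_q$ are linearly independent, every row of $\Gamma$ lies in $K$. By Theorem \ref{matrix} and (F1), $\Gamma$ is thus a symmetric element of $K\otimes K$.

Put $z=q^2+q^{-2}$. A rotation of a plane through an angle $\vartheta$ contributes the factor $q^2(z-a)$ to $\det(1-q^2w)$, where $a=2\cos\vartheta$. Under $q\mapsto q^{-1}$, the function $q^n/\det(1-q^2w)$ is multiplied by $\det(-w)$. So the equation defining $K$ splits into one equation for $\det w=1$ and one for $\det w=-1$.

In type $\mathrm H_3$, the classes consist of the rotations through $0,72,120,144,180$ degrees, and of their negatives. The five functions $1/(z-a)$ are linearly independent. Hence $K=0$, and $\Gamma=0$.

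In type $\mathrm H_4$, the group consists of the maps $x\mapsto lxr^{-1}$ and $x\mapsto l\bar xr$ of the quaternions, with $l,r$ in the binary icosahedral group. The nine classes of the latter are distinguished by the real part $\cos\alpha$, where in degrees
$$\alpha\in\{0,36,60,72,90,108,120,144,180\}.$$
There are nine classes of determinant $-1$ in $W$. Their eigenvalues are $1,-1,-e^{\pm i\alpha}$, so every $f\in K$ vanishes on them. The $25$ classes of determinant $1$ correspond to the pairs $\alpha\le\beta$ of these angles with $\alpha+\beta\le180$. We label them by their rotation angles $(\beta-\alpha,\beta+\alpha)$. The nine classes with $\alpha=0$ give double poles at distinct values of $z$, so $f$ vanishes on them as well. The other sixteen are
\begin{gather*}
(0,72),\ (72,144),\ (0,144);\qquad(108,180),\ (36,108),\ (36,180);\\
(0,120),\ (0,180),\ (60,180);\\
(12,132),\ (18,162),\ (24,96),\ (30,150),\ (48,168),\ (54,126),\ (84,156).
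\end{gather*}
Regard these pairs as the edges of a graph. Since
$$\frac{a-b}{(z-a)(z-b)}=\frac1{z-a}-\frac1{z-b},$$
the space $K$ is isomorphic to the cycle space of this graph. The only cycles are the two triangles in the first line. So $K$ has a basis $f^+,f^-$, supported on the first and on the second triangle. If the vertices of the triangle correspond to $a,b,c$, the sums of $f^\pm$ over its three classes are $a-b$, $b-c$ and $c-a$.

Put $y=-tq^2-t^{-1}q^{-2}$. Writing $\frac{y-a}{z-a}=1+\frac{y-z}{z-a}$, we find
$$\Mol(f^\pm)=\frac{t^2(y-z)}{|W|}\left(\frac{c-b}{z-a}+\frac{a-c}{z-b}+\frac{b-a}{z-c}\right).$$
The triangles are disjoint, so $\Mol(f^+)$ and $\Mol(f^-)$ are linearly independent over $\R$. Write
$$\Gamma=\kappa_1f^+\otimes f^++\kappa_2(f^+\otimes f^-+f^-\otimes f^+)+\kappa_3f^-\otimes f^-.$$
The difference of the two sides of (\ref{formula}) is then the trace
$$\eta=f_q^+\cdot\bigl(\kappa_1\Mol(f^+)+\kappa_2\Mol(f^-)\bigr)+f_q^-\cdot\bigl(\kappa_2\Mol(f^+)+\kappa_3\Mol(f^-)\bigr).$$
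By \cite[Theorem 3]{La}, the left hand side of (\ref{formula}) has property (F3), with the same parameter. Hence so does $\eta$. Also $\eta(1)=0$, because $f^\pm(1)=0$.

Number the generators along the diagram so that $m_{12}=5$. Then (F3) gives $\eta(T_{s_1}T_{s_2})=0$. The elements in the support of $f^-$ have no eigenvalue $1$, so $f_q^-$ vanishes on all proper parabolic subalgebras. On the other hand, $s_1s_2$ lies in the class $(0,72)$, so $f_q^+(T_{s_1}T_{s_2})\ne0$. It follows that $\kappa_1=\kappa_2=0$.

Now $\eta$ vanishes on the subalgebra for $J=\{s_1,s_2,s_3\}$, and (F3) gives $\eta(T_{w_J}T_{s_4})=0$. The element $-w_J$ is the reflection along the fundamental weight $\varpi_4$. Normalize $|\alpha_s|^2=2$, and let $\omega=(1+\sqrt5)/2$. The Cartan determinants of $\mathrm H_3$ and $\mathrm H_4$ are $2\omega^{-2}$ and $\omega^{-4}$, so $|\varpi_4|^2=2\omega^2$. The angle between $\varpi_4$ and $\alpha_4$ therefore has cosine $1/(2\omega)$, and equals $72$ degrees. Thus $-w_Js_4$ lies in the class $(0,144)$, and $w_Js_4$ lies in the class $(36,180)$. So $f_q^-(T_{w_J}T_{s_4})\ne0$, which gives $\kappa_3=0$. \kraj

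Formula (\ref{formula}) also holds in case (B) for finite $W$, if $\qdim$ counts ranks over $\Z_p$. Indeed, it suffices to check it on Bott--Samelson bimodules, where the ranks can be computed over $\R$. Each invariant direction of $V$ multiplies both sides by $(1+tq^2)/(1-q^2)$.

We finish with the singular bimodules, which are the setting of \cite{St}. Let $S$ be Frobenius, in either case (A) or (B). A singular Soergel $(R^I,R^J)$-bimodule is a summand of a finite sum of shifts of products
$$R^{I_0}\otimes_{R^{K_1}}R^{I_1}\otimes\cdots\otimes_{R^{K_m}}R^{I_m},\qquad I_{a-1}\subset K_a\supset I_a,\quad I_0=I,\quad I_m=J.$$

\begin{corollary}
Let $B$ be a singular Soergel $(R^I,R^I)$-bimodule, and let $\tilde B=R\otimes_{R^I}B\otimes_{R^I}R$. Then $\HH_*(R^I,B)$ is free over $R^I$, of bigraded rank $(1-q^2)^n\,\mathrm{Tr}[\tilde B]$. Moreover, all Ext groups between singular Soergel $(R^I,R^J)$-bimodules are free over $R^I$.
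\end{corollary}

\textbf{Proof:} Each $R^{I_a}$ is a summand of $R$ over itself, so $\tilde B$ is a summand of a sum of shifts of products $B_{K_1}\cdots B_{K_m}$. Thus it is a Soergel bimodule. As $R$ is free over $R^I$, we have
$$\HH_*(R,\tilde B)=\Tor_*^{R^I\otimes R^I}(R,B)=R\otimes_{R^I}\HH_*(R^I,B).$$
The first claim now follows from Theorems \ref{free} and \ref{gomi}. For two singular Soergel $(R^I,R^J)$-bimodules $B_1,B_2$, the bimodule $B=\Hom_{R^J}(B_1,B_2)$ is again a singular Soergel bimodule, since the extensions $R^{K_a}\subset R^{I_a}$ and $R^{K_a}\subset R^{I_{a-1}}$ are Frobenius. By the self-duality of the Koszul complex,
$$\Ext^i(B_1,B_2)=\HH^i(R^I,B)=\HH_{n-i}(R^I,B)\{-d_I\},$$
where $d_I$ is the sum of the $q$-degrees of the polynomial generators of $R^I$. \kraj

\begin{remark}
For $B=R_{k,l}\otimes_{k+l}R_{k,l}$ we have $\tilde B=B_S$, and the bigraded rank is $\prod_{i=1}^{k+l}(1+tq^{2i})$. Up to the normalization of the gradings, this agrees with the graded dimension found in \cite{St}. (Since the homology is free, its description there by determinantal ideals should be read as one of graded vector spaces.) The module $\Hom(R_{k,l},B)$ is free on one generator, of degree $(k+l)(k+l+1)-k(k+1)-l(l+1)=2kl$. This generator is the bimodule map of \cite[Theorem 1]{St}.
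\end{remark}

\end{document}
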